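\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\Proof{\noindent{\bf Proof}\hspace{.3in}}
\def\eop{\hspace*{\fill}$\Box$ \vskip \baselineskip}
\def\OO{{\cal O}}
\def\C{{\cal C}}
\def\V{{\cal V}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Aff{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\Spec{\operatorname{Spec}}
\def\ord{\operatorname{ord}}
\def\Sw{\operatorname{Sw}}
\def\Ch{\operatorname{CC}}
\def\met{\mu_{\mathrm{et}}}
\def\mlg{\mu_{\mathrm{LG}}}
\def\mgen{\mu_{\mathrm{gen}}}

\title{The Milnor number of a complete intersection\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
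\begin{document}
\maketitle

\begin{abstract}
Greuel and Pfister ask whether the algebraically defined Milnor number of an
isolated complete intersection singularity is semicontinuous over an arbitrary
field. We show that it is semicontinuous at points of characteristic zero, and
at points whose characteristic exceeds the lengths in the L\^e--Greuel formula.
We give counterexamples in every positive characteristic and every positive
dimension, even with general equations. The inequality $\mu\geq\tau$ fails in
the same generality. On the other hand, the number of \'etale vanishing cycles
is semicontinuous over every base ring.
\end{abstract}

\section{Introduction}

Let $K$ be a field, let $\OO=K[[x_1,\ldots,x_N]]$, with maximal ideal $\m$, and
let $f=(f_1,\ldots,f_c)$, with $f_i\in\m$. Throughout, $n=N-c\geq 1$. We say
that $f$ defines an {\em isolated complete intersection singularity} (ICIS) if
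the module
$$T^1_f=\frac{\OO^c}{(f_1,\ldots,f_c)\OO^c+\sum_i\OO\,\partial f/\partial x_i}$$
has finite dimension. This dimension is the Tjurina number $\tau(f)$.

For a complex analytic ICIS $X$, the Milnor number $\mu$ is the middle Betti
number of a smoothing, and its upper semicontinuity can be seen topologically.
There are two classical algebraic formulae for it. The first, due to Greuel
\cite{greuel}, is
\begin{equation}\label{forms}
\mu=\dim\ \Omega^n_X/d\Omega^{n-1}_X .
\end{equation}
For the second, due to L\^e \cite{le} and Greuel \cite{greuel}, let $J_j(f)$ be
the ideal of $j\times j$ minors of the Jacobian matrix of $(f_1,\ldots,f_j)$,
and put
$$\lambda_j(f)=\dim_K\ \OO/\big((f_1,\ldots,f_{j-1})+J_j(f)\big).$$
Call $f$ {\em admissible} if all the $\lambda_j(f)$ are finite. In that case
$\mu$ is equal to
\begin{equation}\label{LG}
\mlg(f):=\lambda_c(f)-\lambda_{c-1}(f)+\cdots+(-1)^{c-1}\lambda_1(f).
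\end{equation}
Both expressions make sense over any field. Greuel and Pfister \cite{gp} pose
the problem of whether the Milnor number of an ICIS, defined algebraically, is
semicontinuous over an arbitrary field. Each $\lambda_j$ is upper
semicontinuous, but once $c\geq2$ the signs in (\ref{LG}) prevent any
conclusion.

Two examples in characteristic $5$ show what can happen. For the family of space
curves
$$f_t=(xy+tz^4+z^5+z^6,\ x^7+y^7+z^7),$$
the pair $(\lambda_1,\lambda_2)$ is $(5,89)$ when $t=0$ and $(3,88)$ when
$t\neq0$. Thus $\mlg$ is $84$ at the special fibre and $85$ at all the others.
For the monomial curve $(t^4,t^6,t^5)$, with equations $xy-z^2$ and $x^3-y^2$,
we have $\mlg=8$, as over $\CC$, but $\tau=9$.

These failures are not caused by a poor choice of equations. In characteristic
$p$ the number $\mlg$ does depend on the equations, already for hypersurfaces
\cite{bgm}, and one removes the dependence by taking general ones, as Hefez,
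Rodrigues and Salom\~ao \cite{hrs} do for $c=1$. So, for admissible $f$ over an
algebraically closed field, let $\mgen(f)$ be the alternating sum (\ref{LG})
formed with the minima of the $\lambda_j(Uf)$ over $U\in GL_c(\OO)$. A general
$U$ attains all of these minima at once.

We compare $\mlg$ with a number defined by \'etale cohomology. If $A$ is a
commutative ring, a {\em family over $A$} is a $c$-tuple $f$ of series in
$A[[x_1,\ldots,x_N]]$ without constant terms. Its fibre $f(\p)$ at
$\p\in\Spec A$ is obtained by mapping the coefficients to the residue field
$k(\p)$.

\begin{theorem}\label{main}
To every ICIS $f$ over a field $K$ there is attached an integer $\met(f)\geq0$,
invariant under change of coordinates, change of equations and extension of
$K$, with the following properties.
\begin{enumerate}
\item[(1)] For every family $f$ over a ring $A$ and every integer $b$, the set
of $\p\in\Spec A$ such that $f(\p)$ is an ICIS with $\met(f(\p))\leq b$ is open.
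\item[(2)] If $f$ is admissible, and the characteristic of $K$ is zero or
greater than all the $\lambda_j(f)$, then $\met(f)=\mlg(f)$.
\item[(3)] The right hand side of (\ref{forms}) is equal to $\met(f)$ in
characteristic zero, and is infinite in positive characteristic.
\end{enumerate}
\end{theorem}

In particular both algebraic Milnor numbers are upper semicontinuous over any
ring containing $\mathbb{Q}$; see also \ref{cor}. In general the answer to the
problem is negative.

\begin{theorem}\label{counter}
Let $K$ be algebraically closed of characteristic $p>0$, and let $n\geq1$. There
is a family $f_t$ over $K[t]$, with $c=2$ and $N=n+2$, such that $f_t$ is
admissible and $\mlg(f_t)=\mgen(f_t)$ for all $t\in K$, and
$$\mlg(f_t)>\mlg(f_0)\qquad\mbox{for all }t\neq0.$$
\end{theorem}

Over $\CC$ one has $\mu\geq\tau$, by Greuel \cite{greuel80} in special cases
and by Looijenga and Steenbrink \cite{ls} in general. For hypersurfaces,
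$\mlg\geq\tau$ is obvious over any field. This inequality too is lost in
codimension two.

\begin{theorem}\label{tjurina}
Let $K$ be algebraically closed of characteristic $p>0$, and let $n\geq1$. There
are admissible $f$, with $c=2$ and $N=n+2$, such that
$$\met(f)\leq\mlg(f)<\tau(f)\qquad\mbox{and}\qquad\mgen(f)<\tau(f).$$
The difference $\tau(f)-\mlg(f)$ can be made arbitrarily large.
\end{theorem}

The closest earlier result is Deligne's formula \cite{deligne}, which expresses
the Milnor number of a function on a smooth space as the number of vanishing
cycles plus a Swan conductor. We borrow his device of passing to a projective
model, and use T.~Saito's theory of characteristic cycles \cite{saito} to treat
functions on a singular space. Sections \ref{models} and \ref{etale} construct
$\met$, and Sections \ref{semi} and \ref{compare} prove \ref{main}. The last two
sections contain the examples.

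\section{Jets and projective models}\label{models}

Let $E$ be the cokernel of a matrix over $\OO$. By Nakayama's lemma,
$\dim E\leq b$ if and only if $\dim E/\m^{b+1}E\leq b$, and then $\m^bE=0$. This
is a rank condition on finitely many coefficients of the matrix. It follows that
$\tau$ and the $\lambda_j$ are upper semicontinuous in families, and that when
finite they are determined by a finite jet of $f$. Much more general statements
are in \cite{gp}. We also need finite determinacy.

\begin{theorem}\label{det} {\em \cite{pham}}
Let $K$ be algebraically closed, let $\tau=\tau(f)<\infty$, and suppose that
$f'\equiv f$ modulo $\m^{2\tau+2}$. Then $f'=U\phi(f)$ for some
$U\in GL_c(\OO)$ and some $K$-automorphism $\phi$ of $\OO$.\eop
\end{theorem}

Embed $\Aff^N$ in $\PP^N$ as the set $x_0\neq0$. If $F$ is a $c$-tuple of
polynomials of degree at most $D$, we write $V(F)\subset\PP^N$ for the scheme
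defined by their homogenisations of degree $D$. We call $F$ a {\em model} if
$V(F)$ is smooth of dimension $n$ away from the origin of $\Aff^N$.

\begin{lemma}\label{bertini}
Let $K$ be algebraically closed and let $D\geq r+2$. Among the tuples of degree
at most $D$ with a given $r$-jet at $0$, the models contain a dense open set.
\end{lemma}
\Proof We are free to add to each equation the product of $x_i^{r+1}$
($1\leq i\leq N$) with any form of degree $D-r-1\geq1$. So the $1$-jet of $F$ at
any point other than the origin can be prescribed. That $F$ vanish at this point
and have rank less than $c$ there is a condition of codimension
$c+(N-c+1)=N+1$. The point moves in an $N$-dimensional space.\eop

We write $\chi$ for the \'etale Euler characteristic of a proper scheme over an
algebraically closed field. It may be computed with coefficients
$\Lambda=\FF_\ell$, for any prime $\ell$ invertible in the field, and does not
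depend on $\ell$ (see \cite{traces}). For a smooth complete intersection of $c$
hypersurfaces of degree $D$ in $\PP^N$ it is the degree of the top Chern class,
and so depends only on $N$, $c$ and $D$. We denote this value by $\chi_D$.

The next lemma collects what we need about vanishing cycles.

\begin{lemma}\label{phi}
Let $\V$ be a flat local complete intersection, of relative dimension $n$, over
a strictly henselian discrete valuation ring in which $\ell$ is invertible.
Suppose that $\V$ is smooth over the base at every point of the special fibre
$\V_s$ except one closed point $o$. Then $R\Phi(\Lambda)$ reduces to a single
vector space $\Phi$, placed at $o$ in degree $n$. If $\V$ is proper, with
geometric generic fibre $\V_{\bar\eta}$, then
$$\chi(\V_{\bar\eta})-\chi(\V_s)=(-1)^n\dim\Phi .$$
\end{lemma}
\Proof Since $\V$ is a local complete intersection, $\Lambda[n+1]$ is perverse
on $\V$, and hence $R\Phi(\Lambda)[n]$ is perverse on $\V_s$ by Gabber's theorem
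(see \cite{illusie03} and \cite{illusie94}, Section 4). By smoothness it is
supported at $o$, and so lies in degree $0$. The last statement follows from the
exact sequence of vanishing cycles.\eop

Note that the generic fibre is allowed to be singular.

\section{The \'etale Milnor number}\label{etale}

In this section $K$ is algebraically closed. Let $M$ be a smooth variety of
dimension $N$. To a constructible complex $\cal F$ of $\Lambda$-modules on $M$,
Saito \cite{saito} attaches an $N$-dimensional conical cycle $\Ch\cal F$ on
$T^*M$, supported on the singular support of $\cal F$. Its formation is \'etale
local. If $Z\subset M$ is closed and smooth of dimension $k$, the singular
support of $\Lambda_Z$ is $T^*_ZM$, and $\Ch\Lambda_Z=(-1)^k[T^*_ZM]$. We use
two of his theorems (\cite{saito}, 5.9 and 7.13).
\begin{itemize}
\item If the graph of $dh$ does not meet the singular support over a punctured
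neighbourhood of $u\in M$, then
$$(\Ch{\cal F},dh)_u=-\sum_i(-1)^i(\dim+\Sw)\,R^i\Phi_h({\cal F})_u .$$
Here $\Sw$ is the Swan conductor. It is a non-negative integer, which vanishes
exactly when wild inertia acts trivially.
\item If $M$ is projective, then $\chi(M,{\cal F})=(\Ch{\cal F},T^*_MM)$.
\end{itemize}

Now let $X\subset M$ be a local complete intersection of dimension $n$ with
finitely many singular points. In terms of local equations $f_1,\ldots,f_c$,
define a subscheme of $T^*M$ by
$$\C_X=\{(x,\xi):\ f_1=\cdots=f_c=0,\quad df_1\wedge\cdots\wedge
df_c\wedge\xi=0\}.$$
It does not depend on the equations. Over the smooth part of $X$ it is the
conormal bundle, and it contains the whole cotangent fibre at each singular
point. Thus it has dimension $N$, and contains the singular support of
$\Lambda_X$. In $T^*M|_X$ it is defined by the maximal minors of a
$(c+1)\times N$ matrix, and has the expected codimension $N-c$. It is therefore
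Cohen--Macaulay \cite{en}.

Suppose that $X$ is smooth away from one point $0$. The cycles $[\C_X]$ and
$(-1)^n\Ch\Lambda_X$ agree away from the fibre over $0$, so that
\begin{equation}\label{nu}
[\C_X]-(-1)^n\Ch\Lambda_X=\nu(X,0)\,[T^*_0M]
\end{equation}
for some number $\nu(X,0)$. This depends only on an \'etale neighbourhood of
$0$ in the pair $(M,X)$.

\begin{proposition}\label{global}
If $F$ is a model of degree $D$, then
$$\nu(V(F),0)=(-1)^n\big(\chi_D-\chi(V(F))\big)\geq0 .$$
\end{proposition}
\Proof Let $S$ be the set of $c$-tuples $G$ of forms of degree $D$ whose
Jacobian matrix has rank $c$ at all but finitely many points of $V(G)$. It is
open in an affine space. The schemes $\C_{V(G)}$ are the fibres of a subscheme
of $T^*\PP^N\times S$, which is Cohen--Macaulay for the reason just given. All
the fibres have dimension $N$, so it is flat over $S$. Its intersection with the
zero section is proper over $S$. By conservation of number
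(\cite{fulton}, 10.2), the intersection number of $[\C_{V(G)}]$ with the zero
section is independent of $G$. Taking $V(G)$ smooth, we see that it is
$(-1)^n\chi_D$.

The equality now follows on intersecting (\ref{nu}) with the zero section. For
the inequality, apply \ref{phi} to a general line in $S$ through $F$.\eop

\begin{definition}
Let $f$ define an ICIS over a field $K$. Choose a tuple $F$ of polynomials over
$\bar K$ with the same $(2\tau(f)+1)$-jet as $f$, and put
$\met(f)=\nu(\{F=0\},0)$.
\end{definition}

Two polynomial tuples which are related by a formal change of coordinates and of
equations are so related over an \'etale neighbourhood of $0$, by Artin
approximation \cite{artin}. In view of \ref{det}, $\met(f)$ is thus independent
of $F$, and invariant under such changes. By \ref{bertini} we may take $F$ to be
a model. Then \ref{global} shows that $\met(f)$ is a non-negative integer,
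independent of $\ell$ and unchanged by extension of the field.

Over $\CC$, \ref{global} is the familiar formula for the Euler characteristic of
a complete intersection with one singular point. For a curve with $r$ geometric
branches it gives $\met=2\delta-r+1$ in every characteristic.

\section{Semicontinuity}\label{semi}

\noindent{\bf Proof of \ref{main}(1)}\hspace{.3in}
The sets $\{\p:\tau(f(\p))\leq k\}$ are open, and they cover the set where
$f(\p)$ is an ICIS. So fix $k$, and put $r=2k+1$ and $D=r+2$. Let $\cal J$ be
the affine space over $\ZZ$ of $r$-jets of $c$-tuples without constant term, and
let ${\cal J}_k$ be its open subset where $\tau\leq k$. Then $\met$ is a
function on the points of ${\cal J}_k$. A family over $A$ defines a morphism
$\Spec A\to\cal J$, and on the preimage of ${\cal J}_k$ its \'etale Milnor number
is the pull-back of this function. It is therefore enough to prove upper
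semicontinuity on the noetherian scheme ${\cal J}_k$. For this we show that
$\met$ is constructible, and does not decrease under specialisation.

Let $\cal S$ be the affine space over $\ZZ$ of tuples of degree at most $D$
without constant term. By Chevalley's theorem the models form a constructible
subset of $\cal S$. The function $F\mapsto\chi(V(F))$ is constructible, by
proper base change and the finiteness theorem, applied over $\ZZ[1/2]$ and
$\ZZ[1/3]$. By \ref{bertini} and \ref{global}, each level set of $\met$ in
${\cal J}_k$ is the image of a constructible subset of $\cal S$, and only
finitely many are non-empty. Hence $\met$ is constructible.

Let $y'$ be a proper specialisation of $y$ in ${\cal J}_k$. Choose a complete
discrete valuation ring $R$ with algebraically closed residue field, and a
morphism $\Spec R\to{\cal J}_k$ taking the generic point to $y$ and the closed
point to $y'$. The tuples over $R$ of degree at most $D$ with this $r$-jet form
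an affine space $R^q$. By \ref{bertini}, choose a model over the residue field.
Its lifts to $R^q$ are Zariski dense in the geometric generic fibre of this
affine space. So, by \ref{bertini} again, some lift $F$ is a model over the
fraction field as well.

Now $\V=V(F)\subset\PP^N_R$ is a flat complete intersection, and \ref{phi}
applies to it. Together with \ref{global} it gives
$$\met(y')-\met(y)=(-1)^n\big(\chi(\V_{\bar\eta})-\chi(\V_s)\big)=\dim\Phi\geq0.$$
\eop

\section{Comparison with the algebraic formulae}\label{compare}

In the next statement, when $c=1$ the tuple $f^-$ is empty and
$\met(f^-)=0$. That case is Deligne's formula.

\begin{proposition}\label{step}
Let $f=(f_1,\ldots,f_c)$. Suppose that $f^-=(f_1,\ldots,f_{c-1})$ defines an
ICIS and that $\lambda_c(f)<\infty$. Then $f$ defines an ICIS, and
$$\lambda_c(f)=\met(f^-)+\met(f)+\sigma\qquad\mbox{with }\sigma\geq0 .$$
Moreover $\sigma=0$ if the characteristic is zero or greater than
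$\lambda_c(f)$.
\end{proposition}
\Proof The ideal $(f)+J_c(f)$ annihilates $T^1_f$, so $\tau(f)<\infty$. We may
suppose that $K$ is algebraically closed. All three numbers are determined by a
finite jet, so by \ref{bertini} we may also suppose that $f$ is a model, of
degree $D$. Let $Y=\{f^-=0\}$, taken in a small neighbourhood of $0$ in
$\Aff^N$. The map $f_c:Y\to\Aff^1$ is a flat local complete intersection, smooth
away from $0$. Let $\Phi$ be its space of vanishing cycles, as in \ref{phi}.

Intersect the identity (\ref{nu}) for $Y$ with the graph of $df_c$. Because
$\C_Y$ is Cohen--Macaulay, its intersection number with the graph is the length
of the intersection, which is $\lambda_c(f)$. Since $\dim Y=n+1$, Saito's
formula gives
$$\lambda_c(f)-(\dim\Phi+\Sw\Phi)=\met(f^-).$$

To identify $\dim\Phi$, consider the projective family
$V(f_1,\ldots,f_{c-1},f_c-t)$ over the $t$-line. Near the origin it is the map
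$f_c:Y\to\Aff^1$. Its critical locus meets the fibre $t=0$ at most in the
origin, and has no other point near the origin. By properness the generic fibre
is smooth, and its Euler characteristic is $\chi_D$. So \ref{phi} and
\ref{global} give $\dim\Phi=\met(f)$. This proves the formula, with
$\sigma=\Sw\Phi$.

In characteristic zero $\sigma=0$. In characteristic $p$, choose the prime
$\ell$ to generate $(\ZZ/p)^*$, which is possible by Dirichlet's theorem. If
$\sigma>0$ then wild inertia acts on $\Phi$ through a non-trivial $p$-group, so
$\Phi$ has an automorphism of order $p$. The $p$-th cyclotomic polynomial is
irreducible over $\FF_\ell$. Hence $\dim\Phi\geq p-1$, and
$\lambda_c(f)\geq p$.\eop

Taking the alternating sum of these formulae proves \ref{main}(2).

\begin{corollary}\label{cor}
Let $f$ be a family over $A$. Suppose that $f(\p)$ is admissible, and that the
characteristic of $k(\p)$ is zero or greater than $b=\max_j\lambda_j(f(\p))$.
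Then for all $\q$ in a neighbourhood of $\p$, $f(\q)$ is admissible and
$\mlg(f(\q))\leq\mlg(f(\p))$.
\end{corollary}
\Proof On some neighbourhood of $\p$, all the $\lambda_j$ are at most $b$, and
$b!$ is invertible. There $\mlg=\met$.\eop

\noindent{\bf Proof of \ref{main}(3)}\hspace{.3in}
Here $\Omega^\bullet_X$ is the complex of forms with coefficients in $\OO$,
modulo the ideal generated by the $f_i$ and the $df_i$. The map $d$ is a
continuous map of linearly compact vector spaces, so its image is closed. Thus
$$\dim\ \Omega^n_X/d\Omega_X^{n-1}=\sup_k\ \dim\
\Omega^n_X/(d\Omega_X^{n-1}+\m^k\Omega^n_X),$$
and this is unchanged by extension of the field. So we may take $K$
algebraically closed and, by \ref{det}, $f$ polynomial.

In characteristic zero, $f$ is defined over a subfield which embeds in $\CC$,
and we may take $K=\CC$. By a theorem of Bloom (\cite{brieskorn}, Section 3),
the analytic and formal de Rham complexes of an isolated singularity have the
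same cohomology. Also $\Omega^{n+1}_X$ has finite length, so $d\Omega^n_X$ is
unchanged by completion. Hence $\Omega^n_X/d\Omega_X^{n-1}$ is unchanged by
completion, and its dimension is $\mu$ by (\ref{forms}). General linear
combinations of the equations are admissible, so $\mu=\met$ by (\ref{LG}) and
\ref{main}(2).

In characteristic $p$, the algebraic sheaf $\Omega^n/d\Omega^{n-1}$ on
$\{f=0\}$ is coherent over the sheaf of $p$-th powers. By Cartier's theorem it is
invertible on the smooth locus. Its completion at $0$ therefore has support of
dimension $n\geq1$, and has infinite length.\eop

\section{Failure of semicontinuity}

Let $K$ be algebraically closed, for the moment of any characteristic. We use
coordinates $x=(x_1,\ldots,x_{n+1})$ and $z$. Choose degrees $e>a\geq2$, both
invertible in $K$, and forms $F(x)$ and $G(x)$, of degrees $a$ and $e$
respectively, defining smooth hypersurfaces of $\PP^n$ which meet transversely.
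For $n=1$ this means that they are reduced and disjoint. By Euler's relation,
$\nabla F$ and $\nabla G$ vanish only at $0$.

Let $\Gamma\subset\Aff^{n+1}$ be the cone defined by the $2\times2$ minors of
the matrix with rows $\nabla F$ and $\nabla G$. On $\Gamma\setminus\{0\}$ we
have $\nabla G=\rho\nabla F$, where $\rho$ is invertible and homogeneous of
degree $e-a$. Hence $eG=a\rho F$ there, and by transversality $F$ has no zero on
$\Gamma\setminus\{0\}$. It follows that $\Gamma$ has the expected dimension $1$.
By \cite{en} it is Cohen--Macaulay, and its degree $\gamma$ depends only on $n$,
$a$ and $e$. Put $\beta=(a-1)^{n+1}$.

\begin{lemma}\label{lengths}
Let $g\in K[z]$, let $v=\ord g$ and $w=\ord g'$, and suppose that $v>a$ and
$w\leq e-2$. Then for $f=(F(x)+g(z),\ G(x)+z^e)$ we have
$$\lambda_1(f)=\beta w,\qquad\lambda_2(f)=\beta v+a(e-1)\gamma .$$
\end{lemma}
\Proof The first formula is clear. For the second, let $C\subset\Spec\OO$ be
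defined by the $2\times2$ minors of
$$\begin{pmatrix}\nabla F& g'\\ \nabla G& ez^{e-1}\end{pmatrix}.$$
We determine the cycle of $C$.

It contains the $z$-axis. At the generic point of this axis $z$ is a unit, and
$C$ is defined by the series
$$\partial F/\partial x_i-\frac{g'}{ez^{e-1}}\,\partial G/\partial x_i .$$
Their initial forms in $x$ are the $\partial F/\partial x_i$, which form a
regular sequence. So the $z$-axis has multiplicity $\beta$.

Away from the $z$-axis, $C$ is the divisor $ez^{e-1}=\rho g'$ on
$\Gamma\times\Aff^1$. Write $[\Gamma]=\sum m_L[L]$, where the $L$ are lines and
$\sum m_L=\gamma$. If $s$ is a linear coordinate on $L$, then on the plane
$L\times\Aff^1$ this divisor has equation
\begin{equation}\label{plane}
z^w\big(ez^{e-1-w}-u(z)s^{e-a}\big)=0,
\end{equation}
with $u$ a unit. Thus $[C]$ is $\beta$ times the $z$-axis, plus the sum of the
plane curves (\ref{plane}) with multiplicities $m_L$. In particular $C$ has the
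expected dimension $1$, and is Cohen--Macaulay. So $\lambda_2(f)$ is the
intersection number of $[C]$ with $f_1=0$.

The $z$-axis contributes $\beta v$. On $L\times\Aff^1$ we have
$f_1=\kappa s^a+g(z)$ with $\kappa\neq0$. The first factor of (\ref{plane})
contributes $aw$. On each branch of the second factor,
$$\frac{\ord s}{\ord z}=\frac{e-1-w}{e-a}\leq\frac{e-v}{e-a}<\frac va ,$$
since $w\geq v-1$ and $v>a$. So $f_1$ has the same order as $s^a$ on each such
branch, and the second factor contributes $a(e-1-w)$. Each plane therefore
contributes $a(e-1)m_L$.\eop

The point of the lemma is that $\lambda_2$ depends on the order of $g$, whereas
$\lambda_1$ depends on the order of $g'$.

\vskip\baselineskip
\noindent{\bf Proof of \ref{counter}}\hspace{.3in}
Choose $a\geq2$ prime to $p$, a multiple $m$ of $p$ with $m\geq a+2$, and $e$
prime to $p$ with
$$e\geq(n+1)(a-2)+m+2 .$$
The last condition ensures that
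\begin{equation}\label{deep}
\m^{e-1}\subset\m\cdot(\nabla F,z^m).
\end{equation}
Put
$$g_t=tz^{m-1}+z^m+z^{m+1},\qquad f_t=(F(x)+g_t(z),\ G(x)+z^e).$$
Then $(v,w)=(m,m)$ for $t=0$, and $(v,w)=(m-1,m-2)$ for $t\neq0$. By
\ref{lengths},
$$\mlg(f_0)=a(e-1)\gamma,\qquad\mlg(f_t)=a(e-1)\gamma+\beta\quad(t\neq0).$$

It remains to show that $\mlg=\mgen$. Fix $t$, write $f=(f_1,f_2)$ for the
fibre, and let $U\in GL_2(\OO)$. We must prove that
$\lambda_j(Uf)\geq\lambda_j(f)$ for $j=1,2$. By semicontinuity of the
$\lambda_j$ we may add a general constant to the top left entry of $U$, and so
assume that this entry is a unit. The first component of $Uf$ is then a unit
times $f_1+hf_2$, for some $h\in\OO$.

Since $w\leq v$, the Tjurina ideal of $f_1$ is $(\nabla F,z^w)$. By (\ref{deep})
and Nakayama's lemma, this is also the Tjurina ideal of $f_1+hf_2$, and hence of
any unit multiple of it. Thus $\lambda_1(Uf)\geq\beta w=\lambda_1(f)$.

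For $\lambda_2$ we lift to characteristic zero. Lift the coefficients of $F$,
$G$ and $U$, and the scalar $t$, to the ring of Witt vectors of $K$, lifting
$t=0$ to $0$. Denote by a tilde the resulting objects over an algebraic closure
of its fraction field. The hypersurfaces defined by $\tilde F$ and $\tilde G$
are still smooth and transverse, (\ref{deep}) still holds, and $\tilde g$ has
order $v$. So $\lambda_2(\tilde f)=\lambda_2(f)$ by \ref{lengths}.

The Jacobian ideal of $\tilde f_1$ is $(\nabla\tilde F,z^{v-1})$. By
(\ref{deep}) it is also the Jacobian ideal of $\tilde f_1+\tilde h\tilde f_2$,
where $\tilde h$ is the ratio of the entries in the first row of $\tilde U$.
These two hypersurfaces thus have the same Milnor number. We may suppose that
$\lambda_2(Uf)$ is finite. Then semicontinuity of $\lambda_2$, and \ref{step} in
characteristic zero, give
$$\lambda_2(Uf)\ \geq\ \lambda_2(\tilde U\tilde f)
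=\met(\tilde f_1)+\met(\tilde f)=\lambda_2(\tilde f)=\lambda_2(f).$$
\eop

The first example in the Introduction has $p=m=5$, $a=2$, $e=7$, $F=xy$ and
$G=x^7+y^7$, so that $\beta=1$ and $\gamma=7$.

\section{Milnor and Tjurina numbers}

\begin{lemma}\label{br}
If $\lambda_2(f_1,f_2)<\infty$ and $f_2\in J_2(f_1,f_2)$, then
$\tau(f_1,f_2)=\lambda_2(f_1,f_2)$.
\end{lemma}
\Proof The ring $B=\OO/(f_1)$ is Cohen--Macaulay of dimension $N-1$. Let $E$ be
the cokernel of the Jacobian matrix $B^N\to B^2$. Its ideal of maximal minors
has finite colength, and so has the expected codimension $N-1$. For such a
matrix, the length of the cokernel is equal to the colength of the ideal of
maximal minors (\cite{buchsbaumrim}; see also \cite{bv}). Thus
$\dim E=\lambda_2$. The minors annihilate $E$, so $T^1_f=E/f_2E=E$.\eop

For the monomial curve in the Introduction, the minor with respect to $x$ and
$y$ is $-2y^2-3x^3$, which in characteristic $5$ is $2f_2$. We now imitate this
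in every dimension and characteristic.

\vskip\baselineskip
\noindent{\bf Proof of \ref{tjurina}}\hspace{.3in}
Write $N=n+2=2s+\epsilon$, with $s\geq1$ and $\epsilon\in\{1,2\}$. Take
coordinates $x_1,\ldots,x_s$, $y_1,\ldots,y_s$ and $z_j$ for
$1\leq j\leq\epsilon$. Let $k\geq2$ be prime to $p$, and put
$$f_1=\sum_ix_iy_i+\sum_jz_j^k,\qquad
\theta=\sum_i\Big(x_i\frac{\partial}{\partial x_i}
-y_i\frac{\partial}{\partial y_i}\Big).$$
Then $Y=\{f_1=0\}$ is smooth away from $0$, and $\lambda_1=(k-1)^\epsilon$. Let
$H$ be the space of polynomials $h\in\m^2$ of degree at most $3p$ such that
$\theta h=h$. For $h\in H$,
\begin{equation}\label{bracket}
h=\sum_i\Big(\frac{\partial f_1}{\partial y_i}\frac{\partial h}{\partial x_i}
-\frac{\partial f_1}{\partial x_i}\frac{\partial h}{\partial y_i}\Big)
\in J_2(f_1,h).
\end{equation}

We claim that for general $h\in H$, the $1$-jet of $h|_Y$ vanishes at only
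finitely many points $q\in Y\setminus\{0\}$. Suppose first that $x_1(q)\neq0$.
The $N-1$ functions
$$z_j,\qquad x_1^{p-1}x_i\ \ (i\geq2),\qquad x_1y_i\ \ (i\geq1)$$
are annihilated by $\theta$, and have independent differentials at $q$. The
space $H$ contains $x_1^{p+1}$ and its products with these functions. So the
$1$-jets at $q$ of elements of $H$ span a space of dimension at least $N$, and
their restrictions to $Y$ span a space of dimension at least $N-1=\dim Y$. The
same holds if any other $x_i(q)$ is non-zero. It also holds if some $y_i(q)$ is
non-zero, on exchanging $x$ and $y$ and using $y_i^{2p-1}$ in place of
$x_i^{p+1}$.

The remaining points of $Y\setminus\{0\}$ have $x=y=0$, and form a set of
dimension at most $1$. At such a point some $z_j$ is non-zero, and
$\partial/\partial x_1$ is tangent to $Y$. So $x_1z_j\in H$ has non-zero $1$-jet
on $Y$ there. Altogether, the set of pairs $(q,h)$ for which the $1$-jet
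vanishes has dimension at most $\dim H$. This proves the claim.

Let $f_2\in H$ be general, and put $f=(f_1,f_2)$. By the claim and
(\ref{bracket}), $\lambda_2(f)$ is finite, so $f$ is admissible. By \ref{br},
$$\tau(f)=\lambda_2(f)=\mlg(f)+(k-1)^\epsilon .$$
The polynomial $f_1$ is a family over $\ZZ$, so $\met(f_1)\geq(k-1)^\epsilon$ by
\ref{main}. Hence \ref{step} gives
$$\met(f)\leq\lambda_2(f)-(k-1)^\epsilon=\mlg(f).$$
Finally, $(f_1,f_2)\subset\m^2$, so $\lambda_1(Uf)\geq1$ for every $U$.
Therefore $\mgen(f)\leq\lambda_2(f)-1<\tau(f)$.\eop

\end{document}
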